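\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\F{\mathcal F}
\def\K{\mathcal K}
\def\J{\mathcal J}
\def\L{\mathcal L}
\def\O{\mathcal O}
\def\M{\mathcal M}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\n{\mathfrak n}
\def\t{\mathbf t}
\def\u{\mathbf u}
\def\z{\zeta}
\def\lan{\langle}
\def\ran{\rangle}
\def\ev{\operatorname{ev}}
\def\ft{\operatorname{ft}}
\def\ch{\operatorname{ch}}
\def\td{\operatorname{td}}
\def\rk{\operatorname{rk}}
\def\Av{\operatorname{Av}}
\def\pt{\mathrm{pt}}

\title[Explicit Reconstruction for Hypersurfaces]
{Explicit Reconstruction in Quantum K-Theory of Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Givental's formula recovers the genus-0 quantum K-theory of a projective manifold from one point of its Lagrangian cone, provided that line bundles generate the K-ring. For hypersurfaces this hypothesis usually fails, because of vanishing classes. We show that one more rational factor in the formula accounts for these classes. This gives the whole cone, for example, for all complete intersections of dimension at least 3 in projective space other than quadrics, intersections of two quadrics, and cubic threefolds. More generally, we express the cone of an ample hypersurface $X^n\subset Y$ through that of $Y$ when $K_Y+\frac n2X$ is nef. The coefficient $\frac n2$ cannot be raised to $\frac{n+1}2$. The main tool is a two-sided quantum Lefschetz theorem in permutation-equivariant K-theory, valid for every smooth divisor.
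\end{abstract}

\maketitle

\section{Formulations}

Let $Z$ be a complex projective manifold, and $K(Z)=K^0(Z)\oplus K^1(Z)$ its topological K-ring over $\QQ$, with the pairing $(a,b)=\chi(Z;ab)$. The genus-0 descendent potential $\F^K_Z$ collects the Euler characteristics of the virtual structure sheaves \cite{Lee} on the moduli spaces $Z_{0,k,d}$ of stable maps, tensored with classes from $Z$ and with powers of the cotangent lines $L_j$. Givental \cite[Theorem 2]{Gi} found a formula which produces the whole graph of $d\F^K_Z$ from any one of its points when line bundles generate $K(Z)$. We extend it to hypersurfaces, where they do not.

Our formulas are $q$-hypergeometric, so they belong to the permutation-equivariant theory \cite{G1}, which contains the ordinary one. The ground ring $\Lambda$ consists of formal series in Novikov's monomials $Q^d$ and in parameters. It carries Adams operations, with $\Psi^kQ^d=Q^{kd}$. A parameter $\tau$ is either {\em permutable}, and then all $\Psi^k\tau$ are independent even variables, or {\em non-permutable}, and then $\Psi^k\tau=0$ for $k>1$ and $\tau$ may be odd. Let $\Lambda_+$ be the maximal ideal, and $\n$ the ideal generated by the non-permutable parameters.

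We consider even series $f$ whose coefficients are $K(Z)$-valued rational functions of $q$, with poles only at $0$, $\infty$ and roots of unity. Write $f=[f]_++[f]_-$, where the coefficients of $[f]_+$ are Laurent polynomials, and those of $[f]_-$ are regular at $0$ and vanish at $\infty$. For an {\em input} $t=[t]_+$ with coefficients in $\Lambda_+$, put
\begin{equation}\label{J}
\J_Z(t)=1-q+t(q)+\sum_{k,d}Q^d\,(\ev_0)_*\Big[\frac{\O^{virt}}{1-qL_0}\prod_{j=1}^k\ev_j^*t(L_j)\Big]^{S_k}.
\end{equation}
The bracket denotes the $S_k$-invariant part on $Z_{0,1+k,d}$. It is the average of the traces of permutations, in which each $m$-cycle applies $\Psi^m$ to the coefficients from $\Lambda$ in its copy of $t$. Let $\L_Z$ be the range of $\J_Z$. If $t$ has coefficients in $\n$, only the identity permutation contributes. Such points of $\L_Z$ form the graph of $d\F^K_Z$.

Givental's formula, in the form of \cite{G8}, reads as follows. Let $P_a$ be line bundles, $d_a=-c_1(P_a)\cdot d$, $\tau_a\in\Lambda_+$, and $c_a\in\Lambda_+[q,q^{-1}]$. If $\sum f_dQ^d$ lies on $\L_Z$, then so does
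\begin{equation}\label{flow}
\sum_d f_dQ^d\,\exp\Big(\sum_{k>0}\sum_a\frac{\Psi^k(\tau_a)P_a^kq^{kd_a}}{k(1-q^k)}\Big)\Big(1+\sum_ac_a(q)P_aq^{d_a}\Big).
\end{equation}

Now let $i:X\to Y$ be a smooth divisor of dimension $n$ in a projective manifold. Put $\ell=\O(-X)$ and $H=-c_1(\ell)$. For both $X$ and $Y$, degrees run over a semigroup $\M\subset H_2(Y,\ZZ)/\text{torsion}$ which contains the classes of rational curves and lies in the closure of the cone of curves. In Theorems 1 and 2 we assume that
\begin{equation}\label{nef}
n\geq3,\qquad H\ \text{is ample},\qquad K_Y+\tfrac n2H\ \text{is nef}.
\end{equation}
By Mori's cone theorem, the last condition is automatic when $H$ has degree at least $4$ on all rational curves, or at least $3$ if $n\geq 4$.

Let $F^a$ consist of the K-classes with Chern character in $H^{\geq2a}$, and let $V=\ker i_*\subset K(X)$ be the space of {\em vanishing classes}. By the Lefschetz theorems, $K(X)=i^*K(Y)\oplus V$ and $\ch V\subset H^n(X)$. An ambient class acts on $V$ as multiplication by its rank, and $i_*:F^a\to F^{a+1}$ is bijective for $a>n/2$.

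Let $v(q)$ be a $V$-valued Laurent polynomial whose coefficients are non-permutable parameters. Put $N=\int_XH^n$, and define the series $s$ by
\[ \tfrac12\big(v(1),v(1)\big)=s+\varkappa s^2,\qquad
\varkappa=\frac{(-1)^{n+1}}{N^2}\sum Q^d\int_{[Y_{0,1,d}]}\frac{1}{1-\psi}\,\ev^*\frac{H(H+2)}{H+1}.\]
Here $\psi$ is the Chern class of the cotangent line, and the sum is over $d$ with $H\cdot d=2$ and $c_1(Y)\cdot d=n$. Usually there are no such $d$, and $\varkappa=0$.

\medskip

{\bf Theorem 1.} {\em Assume \eqref{nef}, and that $H\cdot d\neq1$ for $d\in\M$. Let $\sum g_dQ^d$ be any point of $\L_Y$ not involving parameters, and put $I_d=i^*g_d\prod_{j=1}^{H\cdot d}(1-\ell q^j)$. Then
\[ I(v)=v(q)+\sum_dI_dQ^d\left(1+\frac sN\,\frac{(1-q)^{n-1}}{\ell q^{H\cdot d}-q}\right)\]
lies on $\L_X$, and so do its transforms \eqref{flow}.

Suppose that line bundles $P_a$ form a basis of $i^*K(Y)$. Then these transforms, with the coefficients of $v$ specialized to elements of $\n$, give every point of $\L_X$ whose input has its $V$-component in $\n$. In particular, they give the whole graph of $d\F^K_X$.}

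\medskip

{\tt Example 1.} Let $X\subset\CC P^{n+c}$ be a smooth complete intersection of degrees $2\leq l_1\leq\dots\leq l_c=l$, with $n\geq3$. By deformation invariance we may assume that the first $c-1$ equations define a smooth $Y$. Take $\M=\ZZ_{\geq0}$. Then \eqref{nef} holds unless $X$ is a quadric, an intersection of two quadrics, or a cubic threefold. The J-function of projective space \cite{GL} and the quantum Lefschetz theorem (a case of Theorem 3 below) supply a point of $\L_Y$. With $P=\O(-1)$, we get
\begin{multline*}
I(v)=v(q)+(1-q)\sum_{d\geq0}Q^d\,\frac{\prod_{a=1}^c\prod_{j=1}^{l_ad}(1-P^{l_a}q^j)}{\prod_{j=1}^d(1-Pq^j)^{n+c+1}}\\
\times\left(1+\frac{(v(1),v(1))}{2\,l^n\,l_1\cdots l_c}\,\frac{(1-q)^{n-1}}{P^lq^{ld}-q}\right).
\end{multline*}
Here $\varkappa=0$. Indeed, the sum defining it is non-empty only for three quadrics, and is then proportional to the residue of $(2p+1)\,dp/(p^2+p)^{n+1}$ at $p=0$, which vanishes.

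To obtain all genus-0 descendent invariants of $X$, apply \eqref{flow} with $P_a=P^a$, $0\leq a\leq n$, equate the Laurent polynomial part to $1-q+t$, and solve for $\tau_a$, $c_a$ and $v$. If $\sum l_a^2\leq n+c+1$, then $[I(0)]_+=1-q$. For $t$ with coefficients in $\n$, the $\tau_a$ then lie in $\n$, and only the term $k=1$ survives in \eqref{flow}, as in \cite{Gi}.

\medskip

{\tt Example 2.} Here is an independent check. Let $X$ be a cubic fourfold and $v$ be independent of $q$. The rank of $[I_1]_+$ is $q+4$, while the $V$-component of $I(v)$ has no polar part. Comparing the coefficients of $Qv$ in $I(v)$ and in \eqref{J}, we find $\lan v,v\ran^K_{0,2,1}=-5(v,v)$. On the other hand, let $\Phi$ be the variety of lines on $X$, $h$ its Pl\"ucker class, and $\alpha\in H^2(\Phi)$ the Abel--Jacobi image of $\ch v$. By Riemann--Roch, the invariant equals
\[ \int_\Phi\frac{\alpha^2h^2}{(e^h-1)^2}\td(\Phi)=\frac1{12}\int_\Phi\alpha^2\big(5h^2+c_2(\Phi)\big).\]
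The description of $\Phi$ in \cite{BD} gives $\int\alpha^2h^2=-6(v,v)$ and $\int\alpha^2c_2=-30(v,v)$, so the two answers agree.

\medskip

The next theorem allows curves of $H$-degree $1$, and does not require line bundles to generate anything. Its initial datum is the J-function of $Y$. Let $\pt$ denote the class of the structure sheaf of a point.

\medskip

{\bf Theorem 2.} {\em Assume \eqref{nef}. Let $t(q)$ be a Laurent polynomial with values in $F^1\subset K(Y)$, whose coefficients are parameters. Write $\J_Y(t-s\,\pt)=\sum J_{d,k}Q^ds^k$, where $s$ is non-permutable. Then $J_{d,k}$ takes values in $i_*F^{n/2+1}$ when $H\cdot d=2k-1$, and for $s=\frac12(v(1),v(1))$ the series
\[ v(q)+\frac{qs\,\pt}{1-q}+\sum_{H\cdot d=2k-1}Q^ds^k\,i_*^{-1}J_{d,k}
+\sum_{H\cdot d\geq2k}Q^ds^k\,i^*J_{d,k}\prod_{j=1}^{H\cdot d-2k}(1-\ell q^j)\]
lies on $\L_X$.

If $H^1(Y)=0$, then its transforms \eqref{flow} by the trivial line bundle alone give, after specialization of the parameters, the whole graph of $d\F^K_X$.}

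\medskip

Both results come from a theorem which needs no positivity. Give $Q^d$ the {\em weight} $H\cdot d$, and give each parameter an arbitrary integer weight, which $\Psi^k$ multiplies by $k$. Let $f_w$ denote the part of $f$ of weight $w$. Call a series $f$ on $X$ and a series $g$ on $Y$ {\em related} if
\begin{equation}\label{rel}
f_w=i^*g_w\prod_{j=1}^w(1-\ell q^j)\ \ (w\geq0),\qquad
g_w=i_*f_w\prod_{j=1}^{-w-1}(1-\ell q^{-j})\ \ (w<0).
\end{equation}

{\bf Theorem 3.} {\em Let $X\subset Y$ be any smooth divisor. Let $\t$ be an input on $Y$ involving only weights $\geq0$, and $\u$ an input on $X$ involving only weights $<0$. Then there is a unique related pair $f\in\L_X$, $g\in\L_Y$ such that}
\[ \sum_{w\geq0}[g_w]_+=1-q+\t,\qquad \sum_{w<0}[f_w]_+=\u.\]

When $H$ is nef and all parameters have weight $0$, no negative weights occur, and this is the K-theoretic quantum Lefschetz theorem \cite{To,G11}. Vanishing classes will enter through $\u$, in weight $-1$.

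\medskip

{\tt Remark.} The reconstruction theorems \cite{LP,IMT,Gi,G8} concern classes generated by line bundles, and the hypergeometric formulas \cite{GT,To,G11} concern ambient classes. We know of no earlier formula for K-theoretic invariants with vanishing insertions. In cohomology, Hu \cite{Hu1,Hu2} studied such invariants of complete intersections through monodromy and the WDVV equation, using the variable $(v,v)/2$, and Arg\"uz--Bousseau--Pandharipande--Zvonkine \cite{ABPZ} gave an algorithm for them in all genera. Our proof of Theorem 3 uses localization on the deformation to the normal cone. This idea is taken from Fan--Lee \cite{FL1,FL2}, whose cohomological recursions also allow primitive insertions. Parameters which shift the hypergeometric factors appear in J.~Wang's cohomological quantum Lefschetz theorem \cite{Wa}. The form of the fixed point recursion is that of \cite{G2}.

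\section{Proof of Theorem 3}

The results we quote are usually stated for $K^0$. To include $K^1$, apply them to the product of the target with an abelian variety $B$ of large dimension. Its genus-0 theory is the $K(B)$-linear extension of the original one. An odd parameter is then modelled by an even non-permutable one multiplied by an element of $K^1(B)$.

Fix an ample class $A$ with $A-H$ ample. Say that $Q^d$ has {\em order} $A\cdot d$, and that $\Psi^k\tau$ has order $k$. Write $f_\mu$ for the coefficient of a monomial $\mu$. Every term of the sum in \eqref{J} has $d\neq0$ or $k\geq2$. Therefore:

\smallskip

$(*)$ {\em For $f\in\L_Z$, the polar part $[f_\mu]_-$ is a universal expression in the coefficients of $[f]_+$ of smaller order. These equations define $\L_Z$.}

\smallskip

Uniqueness in Theorem 3 follows by induction on the order. In weights $\geq0$, the input $\t$ and $(*)$ determine $g_\mu$, and then \eqref{rel} determines $f_\mu$. In negative weights, $\u$ and $(*)$ determine $f_\mu$, and then \eqref{rel} determines $g_\mu$. This recursion never leaves $\Lambda$, so it suffices to prove existence over a larger ring.

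\medskip

{\tt Step 1.} Let $y$ be a variable with $\Psi^ky=y^k$, and put
\[ \Pi_w=\frac{\prod_{j\leq w}(1-y\ell q^j)}{\prod_{j\leq0}(1-y\ell q^j)}.\]
Define the twisted cone $\L^y$ of $X$ by modifying \eqref{J}: divide $\O^{virt}$ by the Euler class $\lambda_{-1}\big(y\,(R\ft_*\ev^*\ell^{-1})^*\big)$, where $\ft$ is the universal curve, and multiply the push-forward by $1-y\ell$. Functions of $y$ are expanded at $y=0$, so the scalars are $\QQ((y))$. By \cite{G11} (see also \cite{To}), if $\sum f_dQ^d\in\L_X$, then $\sum f_dQ^d/\Pi_{H\cdot d}\in\L^y$. This holds for any line bundle on any target.

Degrees can be replaced here by weights. Indeed, regard the coefficients of the input as independent parameters, and multiply its part of weight $w$ by $u_+^w$ or $u_-^{-w}$, according to the sign of $w$. View $u_\pm$ as Novikov's variables of two elliptic curves $E_\pm$. Apply the quoted result to $X\times E_+\times E_-$, with $\ell^{-1}$ tensored by line bundles of degree $\pm1$ on $E_\pm$. Then restrict to $X$ and put $u_\pm=1$. We conclude that
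\begin{equation}\label{tw}
f\in\L_X\quad\Longleftrightarrow\quad\sum_wf_w/\Pi_w\in\L^y.
\end{equation}
The implication from right to left follows from the other one and $(*)$, since $\Pi_w$ is invertible in $K(X)[q^{\pm1}]((y))$.

\medskip

{\tt Step 2.} Let $W$ be the blow-up of $Y\times\CC P^1$ along $X\times0$, with the projection $\pi:W\to Y$ and the action of $\CC^*$ induced from $\CC P^1$. Let $\delta:D\to W$ be the proper transform of $X\times\CC P^1$. There are three fixed loci: $Y_\infty=Y\times\infty$, the proper transform $Y_0$ of $Y\times0$, and the copy of $X$ where $D$ meets the exceptional divisor $E$. For a suitable generator $y$ of the character group, their conormal bundles are
\[ y,\qquad(y\ell)^{-1},\qquad y\ell\oplus y^{-1}.\]
The fibers of $E\to X$ join $X$ to $Y_0$, and $D$ does not meet $Y_0$.

We use only curve classes $\beta$ contracted by $W\to\CC P^1$. Record $\beta$ by the monomial $Q^dx^{D\cdot\beta-H\cdot d}$, where $d=\pi_*\beta$, and give $x$ weight $1$ and order $1$. Thus the fibers of $E$ carry $x$, the curves in $X$ and $Y_\infty$ carry $Q^d$, and the curves in $Y_0$ carry monomials of weight $0$. Adjoin these monomials to $\Lambda$, with $\Psi^kx=x^k$.

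Let $\Theta$ be the value of the equivariant J-function of $W$ at the input $\pi^*\t+\delta_*a$. Here $a$ is a series of negative weights with coefficients in $K(X)[y^{\pm1},q^{\pm1}]$, to be chosen in Step 4. Denote the restrictions of $\Theta$ to the fixed loci by $\Theta^\infty$, $\Theta^0$, $\Theta^X$. The input restricts to $\t+i_*a$,\ $\t$, and $i^*\t+(1-y\ell)a$ respectively.

Near $Y_\infty$ the family is a product, so $\Theta^\infty\in\L_Y$ over $\QQ[y^{\pm1}]$. The evaluation maps are proper, so the expansion of $\Theta$ at $q=0$ has coefficients in the non-localized ring $K_{\CC^*}(W)$. In particular, the coefficients of the expansion of $\Theta^X$ at $q=0$ are Laurent polynomials in $y$.

\medskip

{\tt Step 3.} Apply the virtual localization formula \cite{Qu}. A fixed stable map over $0\in\CC P^1$ consists of subcurves mapped to $X$ or $Y_0$ (vertices), and of covers of fibers of $E$ branched at the two ends (edges). Edges of degree $j$ form the $\ZZ_j$-gerbe over $X$ of the $j$th roots $\rho$ of $y\ell$. The cotangent line of an edge is $\rho$ at the end in $X$, and $\rho^{-1}$ at the end in $Y_0$. Sorting the fixed maps by the position of the $0$th marked point, we obtain
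\begin{align*}
\Theta^X&=1-q+i^*\t+(1-y\ell)a+\sum_{j>0}x^jE^X_j+R^X,&
E^X_j&=\Av\frac{A_j\ i^*\Theta^0(\rho^{-1})}{1-q\rho},\\
\Theta^0&=1-q+\t+\sum_{j>0}x^jE^0_j+R^0,&
E^0_j&=i_*\Av\frac{B_j\ \Theta^X(\rho)}{1-q\rho^{-1}}.
\end{align*}
Here $\Av$ is the average over the $j$ values of $\rho$. The classes $A_j$, $B_j$ on the gerbe come from the deformations of the edge. They involve no variables of $\Lambda$, and their values will not matter.

The terms $E_j$ account for the maps where the $0$th marked point is an end of an edge. Let $\rho'$ be the cotangent line at the other end. That end is a free point, a marked point, or a node. These cases contribute respectively $1-\rho'$, the input at $q=\rho'$, and the correlators with the node-smoothing factor $1/(1-\rho'L)$. Their sum is the value of $\Theta$ at $q=\rho'$.

The terms $R$ account for the maps where the $0$th marked point lies on a vertex. The other special points of this vertex are marked points and ends of edges, all unordered. An edge, together with everything behind it, acts as a marked point with the input $x^jE_j$. Hence $R^X$ and $R^0$ are the sums \eqref{J} for $X$ and $Y_0$, twisted by the normal bundles, at the inputs formed by the terms between $1-q$ and $R$. Their coefficients are rational in $y$, and their poles in $q$ are at roots of unity.

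The coefficients of $(1-y\ell q^j)E_j^X$ are polynomial in $q$. So, after expansion in $y$, the terms $E_j^X$ are admissible inputs. The conormal summand $y^{-1}$ contributes the same factor $1-y^{-1}$ to the Euler class and to the push-forward, and cancels. Therefore $\Theta^X\in\L^y$, and by \eqref{tw}
\[ \tilde f:=\sum_w\Pi_w\Theta^X_w\ \in\L_X.\]

{\tt Step 4.} We choose $a$ so that, for every monomial $\mu$ of weight $w$:

\smallskip

(i) $\tilde f_\mu$ is a Laurent polynomial in $y$;

(ii) if $w<0$, then $\Theta^0_\mu=0$ and $[\tilde f_\mu]_+=\u_\mu$.

\smallskip

\noindent We use induction on the order of $\mu$. The choice of $a_\mu$ does not affect other coefficients of the same or smaller order.

Let $w\geq0$. The coefficient of $\mu$ in $x^jE^X_j$ involves $\Theta^0$ in weight $w-j$, so it vanishes for $j>w$. Thus $\Pi_w$ cancels all the denominators $1-y\ell q^j$ of $\Theta^X_\mu$. After multiplication by cyclotomic polynomials in $q$, the function $\tilde f_\mu$ becomes a Laurent polynomial in $q$. By Step 2, its coefficients are Laurent polynomials in $y$. This proves (i).

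Let $w<0$. Consider a term of $x^jE^0_j$ of negative weight, whose order does not exceed that of $\mu$. It involves a coefficient of $\Theta^X$ of smaller order and of weight $w'<-j$. This coefficient is the product of the corresponding coefficient of $\tilde f$ with
\[ \Pi_{w'}^{-1}=(1-y\ell)(1-y\ell q^{-1})\cdots(1-y\ell q^{w'+1}).\]
The first factor is regular at $q=\rho$ by (i). The second is divisible by $1-y\ell q^{-j}$, which vanishes at $q=\rho$. So there are no such terms. The input $\t$ has no negative weights either, and curves in $Y_0$ have weight $0$. Hence $R^0_\mu=0$ and $\Theta^0_\mu=0$.

Next, $\Theta^X_\mu$ has no edge terms, by (ii) in smaller orders. So $[\Theta^X_\mu]_+=(1-y\ell)a_\mu$. By $(*)$ and (i), the polar part $[\tilde f_\mu]_-$ does not depend on $a_\mu$ and is a Laurent polynomial in $y$. Put
\[ \phi=\u_\mu+[\tilde f_\mu]_-,\qquad a_\mu=\Big[\phi\prod_{j=1}^{-w-1}(1-y\ell q^{-j})\Big]_+.\]
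In the identity $\Theta^X_\mu-\Pi_w^{-1}\phi=\Pi_w^{-1}(\tilde f_\mu-\phi)$, the left side has zero Laurent polynomial part, and the right side has zero polar part. So both vanish, and $\tilde f_\mu=\phi$. This completes the induction.

\medskip

{\tt Step 5.} By (i) we can put $y=1$. We obtain points $f=\tilde f|_{y=1}\in\L_X$ and $g=\Theta^\infty|_{y=1}\in\L_Y$ with the required Laurent polynomial parts. To check \eqref{rel}, expand at $q=0$.

Non-equivariantly, the fixed locus $X$ is homotopic inside $D$ to $X\times\infty$. Hence $\Theta^X=i^*\Theta^\infty$ at $y=1$, which gives \eqref{rel} for $w\geq0$. For $w<0$ we have $\Theta^0_w=0$, and localization gives
\[ \pi_*\Theta_w=\frac{\Theta^\infty_w}{1-y}+i_*\frac{\Theta^X_w}{(1-y\ell)(1-y^{-1})}
=\frac{1}{1-y}\Big(\Theta^\infty_w-y\,i_*\tilde f_w\prod_{j=1}^{-w-1}(1-y\ell q^{-j})\Big).\]
The left side is regular at $y=1$, so the last bracket vanishes there. This is \eqref{rel} for $w<0$, and Theorem 3 is proved.

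\section{Proof of Theorems 1 and 2}

Assume \eqref{nef}. The only parameters are now the coefficients of $v$, of weight $-1$, and those of $t$, of weight $0$. The series $s$ has weight $-2$. Theorem 3 controls the non-negative weights on $X$, and it remains to control the negative ones. K-theory has no dimension axiom, so we examine each root of unity separately.

\medskip

{\tt Step 1.} We use the following part of the adelic characterization of $\L_Z$. See \cite{GT} for the ordinary theory, and \cite{G3,G10,To} for the permutation-equivariant one. Let $f\in\L_Z$.

\smallskip

(A) The Laurent expansion of $f$ at $q=1$ is the value of the {\em fake} J-function at a power series $T$ in $1-q$. The fake J-function is defined by \eqref{J}, with the invariant part replaced by the factor $1/k!$, and with the push-forward computed by the Riemann--Roch formula as if the moduli spaces were manifolds. Its range is an overruled Lagrangian cone. So $f/(1-q)$ lies in a Lagrangian module over power series, and therefore
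\begin{equation}\label{string}
\big(f(q^{-1}),f(q)\big)\ \text{is regular and vanishes at}\ q=1.
\end{equation}
Let $G$ be the operator which sends $\phi\in K(Z)$ to the derivative of the fake J-function at $T$ in the direction $\phi$.

\smallskip

(B) Let $\z$ be a root of unity of order $m>1$. The expansion of $f$ at $\z$ has the form $\nabla\,\Psi^m(G)\,h$, where $h$ is regular at $\z$. Here $\nabla$ is multiplication by an invertible $K(Z)$-valued power series which involves no variables of $\Lambda$. The operator $\Psi^m(G)$ is obtained from $G$ by applying $\Psi^m$ to $\Lambda$, conjugating by the Adams operation of $K(Z)$, and substituting $q^{m^2}$ for $q$.

\medskip

{\tt Step 2.} Say that a Laurent series at $\z$ has {\em degree} at least $b$ if its coefficient at $(q-\z)^j$ lies in $F^{b-j}$ for all $j$. Put $\sigma=n/2$ for $Z=Y$, and $\sigma=n/2-1$ for $Z=X$. By \eqref{nef} and adjunction, $c_1(Z)\cdot d\leq\sigma H\cdot d$ in both cases. Call a coefficient of weight $w$ {\em bounded} if its degree at $q=1$ is at least $1-\sigma w$. Call a series bounded if all its coefficients are. If $f$ and $g$ are related and $g$ is bounded, then so is $f_w$ for $w\geq0$, since each factor $1-\ell q^j$ has degree at least $1$.

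\medskip

{\bf Lemma 1.} {\em Let $f\in\L_Z$ be bounded in orders smaller than that of $\mu$. Then the principal part of $f_\mu$ at $q=1$ is bounded. In those smaller orders, the part of $G$ of weight $w$ lowers degrees by at most $\sigma w$.}

\medskip

{\tt Proof.} The virtual dimension of $Z_{0,1+k,d}$ is $\dim Z+c_1(Z)\cdot d+k-2$. So a term of the fake J-function with inputs $T_1,\dots,T_k$ has degree at least $1-c_1(Z)\cdot d+\sum(\deg T_j-1)$. Both claims follow from this and (A).

\medskip

{\bf Lemma 2.} {\em Let $f\in\L_Z$, let $(1-q)C$ be its value at $Q=0$, $v=0$, and let $\z\neq1$ be a root of unity. There is an operator $U=U_2+U_3+\cdots$, with $U_w$ of weight $w$, such that $C^{-1}(f+Uf)$ is regular at $\z$. If $f$ is bounded up to some order, then up to that order $U_2$ lowers degrees at $\z$ by at most $\sigma$.}

\medskip

{\tt Proof.} Put $R=\nabla\Psi^m(G)\nabla^{-1}$. By (B), $R^{-1}f$ is regular at $\z$. Since $\Psi^m$ kills the coefficients of $v$ and multiplies weights by $m$, we have $R=R_0+R_2+R_3+\cdots$, where $R_0$ is the value of $R$ at $Q=0$. At $Q=0$ the operator $G$ is $K(Z)$-linear, so $R_0$ is multiplication by a series. Setting $Q=0$ and $v=0$ shows that $R_0^{-1}C$ is regular at $\z$. It is congruent to $1$ modulo $\Lambda_+$, so its inverse is regular too. Hence $U=R_0R^{-1}-1$ has the first property.

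We have $U_2=-R_2R_0^{-1}$. The operator $R_2$ vanishes unless $m=2$, and then it comes from the part of $G$ of weight $1$. The second claim now follows from Lemma 1.

\medskip

{\tt Step 3.} The following criterion reduces the problem to weights $-1$ and $-2$.

\medskip

{\bf Proposition.} {\em Let $f$ be related to a point $g\in\L_Y$, and let $(1-q)C$ be the value of $f$ at $Q=0$, $v=0$. Suppose that}

(a) {\em $f$ is bounded, and $f_w=0$ for $w\leq-3$;}

(b) {\em $C^{-1}f_{-1}$ and $C^{-1}f_{-2}$ are regular at all roots of unity $\z\neq1$;}

(c) {\em the part of $(f(q^{-1}),f(q))$ of weight $-2$ vanishes at $q=1$.}

\noindent{\em Then $f\in\L_X$.}

\medskip

{\tt Proof.} By Theorem 3, there is a related pair $f'\in\L_X$, $g'\in\L_Y$ with $[g'_w]_+=[g_w]_+$ for $w\geq0$, and $[f'_w]_+=[f_w]_+$ for $w<0$. We show by induction on the order that $f'_\mu=f_\mu$ and $g'_\mu=g_\mu$. Let $\mu$ have weight $w$. By $(*)$ we have $[g'_\mu]_-=[g_\mu]_-$. For $w\geq0$, this and \eqref{rel} give both equalities.

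Let $w<0$. By \eqref{rel}, it suffices to show that $\epsilon=f'_\mu-f_\mu$ vanishes. Note that $[\epsilon]_+=0$. Apply Lemma 2 to $f'$. The coefficient of $\mu$ in $C^{-1}Uf'$ involves only coefficients of $f'$ of smaller order and of weight at most $-3$, and these vanish. Comparing with (b), we see that $\epsilon$ is regular at every $\z\neq1$. So $\epsilon$ is a polynomial in $1/(1-q)$ without constant term. By Lemma 1 and (a), its degree is at least $1+(n/2-1)|w|$. On the other hand, a non-zero principal part on $X$ has degree at most $n-1$.

If $w\leq-3$, the lower bound exceeds $n-1$, and so $\epsilon=0$.

If $w=-2$, then $\epsilon=c\,\pt/(1-q)$ for a constant $c$. The coefficients of $\mu$ in $(f'(q^{-1}),f'(q))$ and $(f(q^{-1}),f(q))$ then differ by $-c(q+q^{-1})$. By \eqref{string} and (c), we get $c=0$.

If $w=-1$, then $\epsilon$ takes values in $F^{n/2+1}$, where $i_*$ is injective. By \eqref{rel}, $i_*\epsilon=g'_\mu-g_\mu$. The left side has no Laurent polynomial part, and the right side has no polar part. So $\epsilon=0$.

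\medskip

{\tt Step 4.} We prove that $f=I(v)$ lies on $\L_X$. The point $\sum g_dQ^d$ is bounded. Indeed, $g_0=1-q$. For $d\neq0$, the principal part of $g_d$ at $q=1$ is bounded by Lemma 1 and induction, and the regular part has degree at least $0>1-\frac n2H\cdot d$. Put
\[ g=\sum_dg_dQ^d\Big(1-\frac{s(1-q)^{n-1}}{Nq}\,(1-\ell q^{H\cdot d})\Big).\]
This series lies on $\L_Y$ by \eqref{flow}. It is bounded, since the new term lowers the weight by $2$ and raises the degree by $n$.

The series $f$ is related to $g$. In weights $\geq0$ this follows from the identity
\[ -\frac{1-\ell q^w}{q}\prod_{j=1}^{w-2}(1-\ell q^j)=\frac1{\ell q^w-q}\prod_{j=1}^w(1-\ell q^j),\qquad w\geq2.\]
Since $H\cdot d\neq1$, the only terms of negative weight are
\[ f_{-1}=v(q),\qquad f_{-2}=\frac{s(1-q)^n}{N(\ell-q)},\qquad g_{-2}=-\frac{s(1-q)^n}{Nq}(1-\ell).\]
They satisfy \eqref{rel}, because $i_*v=0$ and $i_*1=1-\ell$. Conditions (a) and (b) hold, with $C=1$.

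It remains to check (c). The series $f_{-2}$, $f_{-1}$, $f_0$ have degrees at least $n-1$, $n/2$, $1$. So only their terms of exactly these degrees contribute to the value at $q=1$. Put $q=e^{-z}$ and apply the Chern character. These terms are
\[ \frac{sz^n}{N(z-H)},\qquad \ch v(1),\qquad z-\frac{sz^{n-1}}N\sum Q^d(H+2z)\,i^*\ev_*\frac{[Y_{0,1,d}]}{z-\psi}.\]
The sum is the same as in the definition of $\varkappa$. To see this, note that a class $d$ with $H\cdot d=2$ is indecomposable in $\M$. So the principal part of $g_d$ is the fake one-point correlator, whose degree is at least $1-c_1(Y)\cdot d\geq1-n$. Using $\int_X(z+H)^{-1}=(-1)^nN/z^{n+1}$, we find that the value in (c) is
\[ \big(v(1),v(1)\big)-2s-2\varkappa s^2=0.\]
By the Proposition, $I(v)\in\L_X$.

\medskip

{\tt Step 5.} For Theorem 2, put $g=\J_Y(t-s\,\pt)$, and let $(1-q)C$ be its value at $Q=0$, $s=0$. Each non-constant term of $C$ is a multiple of a product of coefficients of $t$ and their Adams images. So $C\equiv1$ modulo $F^1$. We claim that $g$ is bounded, and that
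\begin{equation}\label{neg}
\begin{gathered}
g_w=0\ \ \text{for}\ w\leq-3,\qquad g_{-2}=-s\,\pt,\\
g_{-1}\equiv0\ \bmod F^{n/2+2},\qquad g_0\equiv1-q\ \bmod F^1.
\end{gathered}
\end{equation}
We use induction on the order of a monomial $\mu\neq1$ of weight $w$. The coefficient $g_\mu$ is the sum of a coefficient of the input and of its principal parts at the roots of unity.

The principal part at $q=1$ is bounded by Lemma 1. As $\dim Y=n+1$, it vanishes for $w\leq-2$. It takes values in $F^{n/2+2}$ for $w=-1$, and in $F^2$ for $w=0$.

By Lemma 2, the principal part at $\z\neq1$ equals that of the coefficient of $\mu$ in
\[ (1-C^{-1})\,g-C^{-1}Ug.\]
This coefficient involves $g$ only in smaller orders. The first summand vanishes for $w\leq-2$. It takes values in $F^{n/2+2}$ for $w=-1$, and in $F^1$ for $w=0$. The second summand vanishes for $w<0$. For $w=0$ it reduces to $sC^{-1}U_2\,\pt$. This is regular modulo $F^1$, since $U_2\,\pt$ has degree at least $n/2+1$.

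This proves \eqref{neg} for $\mu$, and shows that $g_\mu$ is bounded if $w\leq0$. For $w>0$, a function regular at $q=1$ is automatically bounded. The claim follows.

By \eqref{neg}, the series $f$ in Theorem 2 is well defined. It is related to $g$, since $i_*\big(qs\,\pt/(1-q)\big)(1-\ell q^{-1})=-s\,\pt$. It satisfies (a). By Lemma 2, $C^{-1}g_{-1}$ is regular at $\z\neq1$. Together with the projection formula and $C\equiv1\bmod F^1$, this gives (b). Finally, $f_{-1}-v$ takes values in $F^{n/2+1}$, and $\rk f_0=1-q$. So the value in (c) is $(v(1),v(1))-2s=0$. By the Proposition, $f\in\L_X$.

\medskip

{\tt Step 6.} The transforms \eqref{flow} of these points lie on $\L_X$. They remain there when $\tau_a$, $c_a$ and the even coefficients of $t$ are specialized to $\Lambda_+$, and the non-permutable parameters to $\n$, because such substitutions commute with the Adams operations.

Given an input on $X$, we solve for these elements by induction on the order. The coefficient of $\mu$ in the Laurent polynomial part of the transform equals
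\[ \Big(\sum_a\big(\tau_a+(1-q)c_a\big)P_a+v\Big)_\mu\qquad\text{or}\qquad\big(\tau+(1-q)c+i^*t+v\big)_\mu\]
in Theorem 1 or 2 respectively, plus terms determined by smaller orders. Under the hypotheses of these theorems, the displayed expression runs over all of $K(X)[q^{\pm1}]$. So a solution exists. The $V$-component of the transform is $v$ times an invertible scalar series. Hence the coefficients of $v$ lie in $\n$ whenever those of the $V$-component of the input do. Odd elements of $\Lambda$ always lie in $\n$. This completes the proofs.

\section{Further implications and limitations}

{\bf A. The positivity condition cannot be dropped.} The families in Theorems 1 and 2 are equivariant under all isometries of $V$. Whenever they give the whole graph, $\F^K_X$ is therefore invariant under the full orthogonal or symplectic group of $V$.

This fails for an intersection of two quadrics of even dimension $n\geq4$, viewed as a hypersurface in a quadric $Y$. Hu \cite{Hu2} found an orthonormal basis $\epsilon_a$ of its complex primitive cohomology with $\lan\epsilon_a,\epsilon_a,\epsilon_b,\epsilon_b\ran_{0,4,1}=1$ for all $a$ and $b$, including $a=b$. The K-theoretic invariants take the same values, since stable maps of degree $1$ have no automorphisms and the codimensions add up to the dimension. For an orthogonally invariant quartic form, the value for $a=b$ would be three times the value for $a\neq b$. So no formula in which $v$ enters only linearly and through the pairing can describe this cone. Here $K_Y+\frac{n+1}2H=0$, so the coefficient $\frac n2$ in \eqref{nef} cannot be replaced by $\frac{n+1}2$.

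\medskip

{\bf B. Arbitrary ample hypersurfaces.} Without the nefness condition, Theorem 3 still identifies the missing data: {\em the graph of $d\F^K_X$ is determined by $\L_Y$ and by those correlators of $X$ in \eqref{J} which contain at least $H\cdot d+2$ vanishing classes.} A similar count underlies Gathmann's cohomological recursion \cite{Ga}.

Indeed, take for $\t$ a general input of weight $0$, and put $\u=v$. As in Step 6, the points $f$ give the whole graph. Follow the recursion at the start of Section 2. In weights $w\geq0$ it uses only $\L_Y$. In weights $w<0$ it uses correlators of $X$ with at least $H\cdot d+|w|$ copies of $v$. For $w=-1$ we have $i_*[f_{-1}]_-=[g_{-1}]_-$, so only the $V$-component of $[f_{-1}]_-$ is needed. This puts one more vanishing class at the $0$th marked point.

\medskip

{\bf C. Permutable vanishing inputs.} Theorem 3 allows them, but Theorems 1 and 2 do not. Lemma 2 uses the fact that the Adams operations kill the coefficients of $v$. Without it, poles at all roots of unity appear in arbitrarily negative weights. We have no closed formula for that part of $\L_X$. It is not needed for the ordinary potential $\F^K_X$.

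\end{document}
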